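\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{con}[defi]{Condition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathfrak d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\qed}{\hfill$\Box$}

\title{Optimal rates for diffusion processes observed under local
differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax rates for nonparametric estimation of the drift and the
diffusion matrix of a multivariate periodic diffusion are determined, up to
logarithmic factors, when one trajectory is sampled $n$ times with step
$\Delta$ and every observation is released under $\alpha$-local differential
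privacy. The rates hold jointly in $n$, $\Delta$ and $\alpha$, and the
regimes are separated by the size of $\Delta/\alpha^2$. Below an explicit
threshold, privacy costs nothing for the drift. For the diffusion matrix it
then only replaces $n$ by $n\alpha^2$, without the loss in the exponent known
from independent data. At a fixed step, both coefficients have the rate
$(n\alpha^4)^{-s/(2s+2d+4)}$ for smoothness $s$ in dimension $d$. A
non-interactive mechanism attains the rates in all regimes, and the lower
bounds hold for all sequentially interactive mechanisms. They follow from a
bound on the trace of the Fisher information, obtained by differentiating
the nonlinear filter.
\end{abstract}

\section{Introduction}

Positions recorded along a trajectory are both sensitive and strongly
dependent. Under local differential privacy, each observation is randomized
before it is reported. The statistical cost of this is well understood for
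independent data. Typically the sample size $n$ is replaced by $n\alpha^2$,
where $\alpha$ is the privacy level, and nonparametric rates get a worse
exponent; see \cite{DJW} and \cite{BDKS}. Much less is known about the cost
of estimating the dynamics of a process, which cannot in general be read off
from the law of a single observation.

We consider the $d$-dimensional diffusion
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt{2a(X_t)}\,dW_t ,
\end{equation}
where $d\ge2$ and the vector field $b$ and the matrix field $a$ are unknown,
periodic and of smoothness $s$. The process need not be reversible. It is
sampled on the torus at the times $\Delta,2\Delta,\ldots,n\Delta$, and the
holder of each observation sees only that observation and the earlier public
reports. Put
\begin{equation}\label{tau}
T=n\Delta,\qquad \tau=\Delta/\alpha^2,\qquad
\kappa=\tau^2(\tau\wedge1)^{d/2}/T .
\end{equation}
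Thus $\tau$ is the time needed to collect $\alpha^{-2}$ reports. We prove
that, up to logarithmic factors, the minimax $L^2$ rate for the drift is
\begin{equation}\label{r1}
r_1=T^{-\frac{s}{2s+d}}+\kappa^{\frac{s}{2s+2d+4}},
\end{equation}
and that the rate for the diffusion matrix is
\begin{equation}\label{r2}
r_2=(n\alpha^2)^{-\frac{s}{2s+d}}+\kappa^{\frac{s}{2s+2d+2}}
+(\Delta\kappa)^{\frac{s}{2s+2d+4}}+T^{-\frac{s}{d-2}} .
\end{equation}
The last term is omitted when $d=2$.

Local privacy for diffusions was introduced by \cite{AGH}. They prove
consistency and asymptotic normality of an estimator of a scalar drift
parameter from many independent paths, allowing each report to use two
consecutive observations. In their discussion of the model they explicitly
leave aside mechanisms that see only one observation, and also interactive
mechanisms. These are the mechanisms studied here. For stationary Gaussian
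time series, \cite{Kroll} and \cite{BKK} considered private estimation of the
spectral density. \cite{IR} showed that the effective sample size is
$n\alpha^4$, and \cite{ILR} showed that sequential interaction does not
improve it. The same power of $\alpha$ occurs for independent pairs whose
components are privatized separately; see \cite{AG}. \cite{IR} point to the
general question of how local privacy affects the estimation of dependence.
Their results concern a fixed class of Gaussian laws, whereas the dependence
in (\ref{sde}) is nonlinear and becomes arbitrarily strong as $\Delta\to0$. To
our knowledge, the minimax rates for (\ref{sde}) under local privacy were
not known in any sampling regime.

Without privacy, the rates differ between continuous or high frequency data
(\cite{DR}, \cite{CGR}, \cite{HR}) and low frequency data, where the problem
is ill-posed (\cite{GHR}, \cite{Nickl}). \cite{Chorowski} gives a scalar
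volatility estimator that is optimal in both cases. Our estimator is based
on the first two conditional moments of the increments. The use of a moment
function whose gradient vanishes on the diagonal, in order to estimate $a$
faster than $b$, comes from the theory of martingale estimating functions;
see \cite{Jacobsen} and \cite{Sorensen}. We also use regression on piecewise
polynomials as in \cite{CGR}, the Laplace mechanism of \cite{DMNS}, and
dyadic phase estimation as in \cite{Kitaev}.

Section 2 introduces the model and a stability lemma. Section 3 states the
minimax theorem and examines some special cases. The mechanism and the
estimator are constructed in Section 4, and all proofs are collected in
Section 5.

\section{Model, conditions and notation}

Let $\T^d=\R^d/\Z^d$. We denote the norm in $L^2(\T^d)$ by $\|\cdot\|$, and
for points of the torus $|x-y|$ is their distance. Fix $d\ge2$, a non-integer
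$s>2$ and $B\ge2$.

\begin{con}\label{model}
The pair $\theta=(a,b)$ belongs to the set $\Theta$ of $\Z^d$-periodic
coefficients such that $a$ is symmetric, $a\succeq B^{-1}I$ and
$\|a-I\|_{C^s}+\|b\|_{C^s}\le B$. The process $X$ modulo $\Z^d$ is stationary.
\end{con}

The private data are $Y_i=X_{i\Delta}$ modulo $\Z^d$, $i=1,\ldots,n$. We write
$\ell=\log n$.

\begin{con}\label{design}
We have $0<\alpha\le1$, $\Delta\le\Delta_0$, $T\ge\ell^3$ and $n\ge n_0$. Here
$\Delta_0\in(0,1]$ and $n_0$ are constants that depend only on $d,s,B$.
\end{con}

In particular $\Delta\ge1/n$. Both conditions are assumed throughout.

\begin{defi}
A sequentially interactive $\alpha$-private mechanism generates reports
$Z_1,\ldots,Z_n$, with values in standard Borel spaces, as follows. Given the
path and $Z_{<i}$, the report $Z_i$ has law $K_i(\cdot\mid Y_i,Z_{<i})$, where
\[
K_i(A\mid x,z_{<i})\le e^\alpha K_i(A\mid x',z_{<i})
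\quad\mbox{for all }A,\ x,\ x',\ z_{<i}.
\]
The mechanism is non-interactive if $K_i$ does not depend on $z_{<i}$.
\end{defi}

As in the time series papers cited above, the constraint concerns each
observation separately. It does not hide the path as a whole. The minimax
risks are
\[
{\cal R}_1=\inf\sup_{\theta\in\Theta}\big(E_\theta\|\hat b-b\|^2\big)^{1/2},
\qquad
{\cal R}_2=\inf\sup_{\theta\in\Theta}\big(E_\theta\|\hat a-a\|^2\big)^{1/2},
\]
with infima over all such mechanisms and all estimators based on
$Z=(Z_1,\ldots,Z_n)$.

Constants $c,C>0$ depend only on $d,s,B$. We write $x\lesssim y$ for
$x\le Cy$ and $x\lessapprox y$ for $x\le C\ell^Cy$. The two-sided versions
are $\asymp$ and $\approx$.

Let $L=a:\nabla^2+b\cdot\nabla$ be the generator, $P_r$ the semigroup and
$p_r(x,y)$ the transition density on $\T^d$. The following standard bounds
hold uniformly on $\Theta$:
\begin{gather}
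p_r\lesssim(r\wedge1)^{-d/2}\quad(r>0),\qquad p_r\gtrsim1\quad(r\ge1),
\label{hk}\\
P_x\Big(\sup_{r'\le r}|X_{r'}-x|>z\Big)\lesssim e^{-cz^2/r}\quad(r\le1).
\label{tail}
\end{gather}
Moreover, if $\partial_ru=Lu+F$, $u(0)=0$ and
$\sup_{r\le1}\|F(r)\|_{C^s}\lesssim1$, then the Schauder estimates give
\begin{equation}\label{schauder}
\|u(r)\|_{C^{s+2}}+\|\partial_ru(r)\|_{C^s}\lesssim1,\qquad r\le1 .
\end{equation}
See \cite{Friedman} and Chapter 5 of \cite{Lunardi}.

Let ${\cal T}$ consist of the functions $\cos(2\pi k\cdot x)$ and
$\sin(2\pi k\cdot x)$ with $k\in\{0,1,2\}^d$. The {\it moment functions} are
\begin{gather*}
u_1(r,x)=E_x(X_r-x),\qquad u_2(r,x)=\tfrac12E_x(X_r-x)(X_r-x)^T,\\
u_f(r,x)=P_rf(x)-f(x),\qquad f\in{\cal T}.
\end{gather*}
They are periodic in $x$ and vanish at $r=0$. The backward equations for
$E_xX_r$, $E_xX_rX_r^T$ and $P_rf$ show that they solve $\partial_ru=Lu+F$ with
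\begin{equation}\label{sources}
F_1=b,\qquad F_2=a+\mathrm{sym}(bu_1^T+2a\nabla u_1),\qquad F_f=Lf .
\end{equation}
Here $(\nabla u_1)_{ij}=\partial_iu_{1,j}$, and sym denotes the symmetric
part. Thus (\ref{schauder}) applies to all of them. For an integer $q\ge1$
with $t=q\Delta\le1$, define
\[
\bar u=\frac1{qt}\sum_{j=1}^qu(j\Delta,\cdot),\qquad
[w]_t=\|w\|+t\|\nabla^2w\| .
\]
By (\ref{schauder}),
\begin{equation}\label{smooth}
\|\bar u\|_{C^s}\lesssim1,\qquad \|\bar u\|_{C^{s+2}}\lesssim1/t .
\end{equation}

\begin{lem}\label{stability}
If $\Delta_0$ is small enough, the following holds for $t=q\Delta\le\Delta_0$.
Let $\theta,\theta'\in\Theta$ and $\dd=\|a-a'\|+\|b-b'\|$. Then
\begin{gather*}
\|b-b'\|\lesssim[\bar u_1-\bar u_1']_t+\sqrt t\,\dd,\qquad
\|a-a'\|\lesssim[\bar u_2-\bar u_2']_t+\sqrt t\,\dd,\\
\dd\lesssim\sum_{f\in{\cal T}}[\bar u_f-\bar u_f']_t .
\end{gather*}
\end{lem}

\section{Optimal rates}

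The index $m=1$ refers to the drift and $m=2$ to the diffusion matrix.

\begin{theo}\label{main}
Under the Conditions \ref{model} and \ref{design},
\[
C^{-1}(\log n)^{-C}(r_m\wedge1)\ \le\ {\cal R}_m\ \le\
C(\log n)^C(r_m\wedge1),\qquad m=1,2,
\]
with $r_1$ and $r_2$ given by (\ref{r1}) and (\ref{r2}). Both upper bounds are
attained by one non-interactive mechanism. Each lower bound remains valid
when the other coefficient is known, with $a=I$ or $b=0$, respectively.
\end{theo}

We do not determine the exact powers of $\log n$.

The rates come from a balance between bias and variance. For a spatial
resolution $N\ge1$, define
\[
t(N)=\Delta\vee(\tau\wedge N^{-2}),\qquad
V_m(N)=t(N)^{m-1}\big(N^d/T+\kappa N^{2d+4}\big).
\]
Inserting (\ref{tau}) gives
\begin{equation}\label{V}
V_m(N)\asymp
\begin{cases}
\tau^{m-1}N^d/T,& N^2\tau\le1,\\
(\Delta\vee N^{-2})^{m-1}\kappa N^{2d+4},& N^2\tau\ge1 .
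\end{cases}
\end{equation}
In both cases $V_2(N)\asymp\tau N^d/T+\kappa N^{2d+2}+\Delta\kappa N^{2d+4}$.
The functions $V_m$ are continuous and non-decreasing. Let $N_m$ be the
smallest $N\ge1$ with $V_m(N)\ge N^{-2s}$. Then
$N_1\le N_2\le n^{1/(2s+d)}$ and
\begin{equation}\label{balance}
r_1\wedge1\asymp N_1^{-s},\qquad r_2\wedge1\asymp N_2^{-s}+T^{-s/(d-2)} .
\end{equation}
The term $T^{-s/(d-2)}$ has nothing to do with privacy. It accounts for the
regions that the path does not visit.

\begin{ex}{\em
{\it High frequency.} We have $r_1\asymp T^{-s/(2s+d)}$, the rate for a
continuous record without privacy, exactly when
$\Delta\lesssim\alpha^2T^{-2/(2s+d)}$. If
$\Delta\lesssim\alpha^2(n\alpha^2)^{-2/(2s+d)}$, then
$r_2\asymp(n\alpha^2)^{-s/(2s+d)}+T^{-s/(d-2)}$. In these regimes privacy does
not change the exponents. \qed}
\end{ex}

\begin{ex}{\em
{\it Fixed step.} If $\Delta$ is fixed, then $\kappa\asymp(n\alpha^4)^{-1}$, and
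both rates are of order $(n\alpha^4)^{-s/(2s+2d+4)}\wedge1$. The advantage of
the diffusion matrix over the drift has disappeared. \qed}
\end{ex}

\begin{ex}{\em
{\it Choice of step.} Suppose $n$ and $\alpha$ are given, with $n\alpha^2$ at
least a fixed power of $n$. The first term of $r_1$ decreases with $\Delta$
and the second increases. The best step for the drift is therefore
$\Delta\asymp\alpha^2(n\alpha^2)^{-2/(2s+d+2)}$, and it gives the rate
$(n\alpha^2)^{-s/(2s+d+2)}$. \qed}
\end{ex}

\section{Rate optimal private estimators}

The idea is that the reports locate the process to within about $\sqrt\tau$.
A holder therefore needs to describe its position only modulo a small
period, and the statistician can resolve the ambiguity afterwards.

We first solve a regression problem. Let
$\chi(x,y)=\sum_{\gamma=1}^\Gamma g_\gamma(x)f_\gamma(y)$, where $\Gamma\lesssim1$
and $|f_\gamma|,|g_\gamma|\le1$. For $t=q\Delta\le\tau\wedge1$, the target is
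\[
\bar\chi(x)=\frac1q\sum_{j=1}^qE\big(\chi(Y_0,Y_j)\mid Y_0=x\big).
\]
Let $N\ge1$ be a power of two with
\begin{equation}\label{admissible}
N^d\le n/\ell^2,\qquad N^{d-2}\le T/\ell^3 .
\end{equation}
Let $h$ be the smallest number $2^j$, $j\in\Z$, that is at least
$\max(8/N,\ell^4\sqrt\tau)$. If this number exceeds one, put $h=1$. Then
\begin{equation}\label{h}
h\lessapprox N^{-1}\vee(\tau\wedge1)^{1/2}.
\end{equation}

Partition $\T^d$ into cubes $Q$ of side $1/N$ with corners $x_Q$. Let $\psi$ be
the vector of monomials of degree at most $\lfloor s\rfloor+2$, and put
$\psi_Q(x)=\psi(N(x-x_Q))1_Q(x)$. Let $\Psi_Q$ be the sum of $\psi_{Q'}$ over all
cubes $Q'$ congruent to $Q$ modulo $h\Z^d$. It depends only on the congruence
class of $Q$.

{\it The mechanism.} Holder $i$ evaluates the following features at $x=Y_i$:
\begin{itemize}
\item[(i)] $\cos(2\pi2^jx_k)$ and $\sin(2\pi2^jx_k)$, for $1\le2^j\le1/h$ and
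$k=1,\ldots,d$;
\item[(ii)] $f_\gamma(x)$, $\Psi_Q(x)g_\gamma(x)$ and $\Psi_Q(x)\Psi_Q(x)^T$, for all
$\gamma$ and once for each congruence class.
\end{itemize}
Only one class is non-zero at any $x$, so the absolute values of the features
sum to at most $C\ell$. The holder adds independent Laplace noise of scale
$\sigma=2C\ell/\alpha$ to every coordinate. This is non-interactive and
$\alpha$-private. We write $\langle g\rangle_i$ for the released version of
$g(Y_i)$. Feature vectors for a bounded number of regression problems can be
concatenated, which only changes the constant in $\sigma$.

{\it Localization.} Suppose $h<1$, and let $q'=\lceil\ell^4/\alpha^2\rceil$. For
$i\le n/2$, average the released features (i) over the indices
$i,\ldots,i+q'-1$. Let $\hat Y_i$ be a point whose features (i) are closest to
this average in the maximum norm. Put $I_{iQ}=1$ if $\hat Y_i$ is within
$h/4$ of the centre of $Q$ in the maximum norm, and $I_{iQ}=0$ otherwise. If
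$h=1$, put $I_{iQ}=1$.

{\it Regression.} Define
\[
\hat G_Q=\sum_{i\le n/2}I_{iQ}\langle\Psi_Q\Psi_Q^T\rangle_i,\qquad
\hat H_Q=\sum_{i\le n/2}\frac{I_{iQ}}q\sum_{j=1}^q\sum_\gamma
\langle\Psi_Qg_\gamma\rangle_i\langle f_\gamma\rangle_{i+j}.
\]
Let $\hat\beta_Q$ minimize $|\hat H_Q-\hat G_Q\beta|$ over $|\beta|\le C_0$. Here
$C_0$ bounds the coefficient vector of every polynomial $\beta^T\psi$ that is
bounded by $2\Gamma$ on the unit cube. Set $\hat\chi=\sum_Q\hat\beta_Q^T\psi_Q$.

\begin{lem}\label{regression}
Suppose that on every cube $\bar\chi$ is uniformly within $\varepsilon$ of a
polynomial of degree at most $\lfloor s\rfloor+2$. Then
\[
E\|\hat\chi-\bar\chi\|^2\lessapprox
\varepsilon^2+\frac{tN^d}T+\frac{\tau^2h^dN^{2d}}{tT}.
\]
\end{lem}

We now apply this to the moment functions. Let $M_m$ be the largest power of
two not exceeding $N_m\wedge(T/\ell^3)^{1/(d-2)}$, where the second term is
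omitted for $d=2$. Then (\ref{admissible}) holds for $N=M_m$. Moreover,
$M_1\le M_2$, $M_1\approx N_1$ and $M_m^{-s}\lessapprox r_m\wedge1$.

{\it Case I: $\Delta\le\ell^{-2}$.} We use each coordinate of $u_m$, $m=1,2$,
with resolution $M=M_m$ and with $t=t_m=q\Delta$, where
\[
q=1\vee\lfloor(\tau\wedge M_m^{-2}\wedge\ell^{-2})/\Delta\rfloor .
\]
Choose $\varrho\in[\ell\sqrt t/2,\ell\sqrt t]$ such that $1/\varrho$ is a power of
two. For $e\in\{0,\frac12\}^d$, let $\omega_e(x)\in[-\frac12,\frac12)^d$ be the
representative of $x/\varrho-e$ modulo $\Z^d$. The sets
$A_e=\{\omega_e\in[-\frac14,\frac14)^d\}$ partition the torus. For $x,y\in\R^d$
with $|y-x|<\varrho/4$ we have
\begin{equation}\label{chart}
\sum_e1_{A_e}(x)\frac{(\omega_e(y)-\omega_e(x))^{\otimes m}}m
=\frac{(y-x)^{\otimes m}}{m\varrho^m}.
\end{equation}
Take for $\chi$ the relevant coordinate of the left-hand side, which has the
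required product form, and put $\hat u=\varrho^m\hat\chi/t$.

{\it Case II: $\Delta>\ell^{-2}$.} We use each $u_f$, $f\in{\cal T}$, with $M=M_1$
and $t=\Delta$. Take $\chi(x,y)=f(y)-f(x)$ and $\hat u=\hat\chi/t$.

In both cases, truncate $\hat u$ at the uniform bound for $\bar u$ in
(\ref{smooth}). Let $\hat\theta=(\hat a,\hat b)$ be a measurable minimizer over
$\Theta$ of
\[
{\cal C}(\theta)=\sum_uM^s(1+tM^2)\,\|\hat u-\bar u^\theta\| ,
\]
where the sum runs over the moment functions used, each with its own $t$ and
$M$. A minimizer exists because $\Theta$ is compact in $C^2$.

\begin{theo}\label{upper}
Uniformly on $\Theta$,
\[
\big(E_\theta\|\hat b-b\|^2\big)^{1/2}\lessapprox r_1\wedge1,\qquad
\big(E_\theta\|\hat a-a\|^2\big)^{1/2}\lessapprox r_2\wedge1 .
\]
\end{theo}

\section{Proofs and lemmas}

\noindent{\it Proof of Lemma \ref{stability}.}
Write $L=A+\tilde b\cdot\nabla$, where $A=\mathrm{div}(a\nabla)$ is self-adjoint
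and $\tilde b$ is bounded. For $G:[0,t]\to L^2$, put
\[
\|G\|_*=\sup_r\|G(r)\|+\sqrt t\,\sup_{r\ne r'}
\frac{\|G(r)-G(r')\|}{|r-r'|^{1/2}} .
\]
If $\partial_ry=Ay+G$ and $y(0)=0$, then
\[
Ay(r)=\int_0^rAe^{(r-r')A}(G(r')-G(r))\,dr'+(e^{rA}-1)G(r).
\]
Since $\|Ae^{rA}\|\le1/r$, this gives $\|Ay\|+\|\partial_ry\|\lesssim\|G\|_*$.
Applying $\|\nabla w\|^2\lesssim\|w\|\,\|Aw\|$ to increments of $y$, we get
\begin{equation}\label{maxreg}
\sup_r\|Ay(r)\|\lesssim\|G\|_*,\qquad\|y\|_*\lesssim t\|G\|_*,\qquad
\|\nabla y\|_*\lesssim\sqrt t\,\|G\|_* .
\end{equation}
If $G=G_0$ is constant in time, then $\bar y$ is obtained from $G_0$ by the
spectral multiplier
\[
\frac1{qt}\sum_{j=1}^q\frac{1-e^{-j\Delta\lambda}}\lambda\ \ge\
\frac1{2(1+t\lambda)}
\]
of $-A$, so $\|G_0\|\le2\|(1-tA)\bar y\|$. For $G=G_0+G_1$ with $G_0$ constant,
linearity and (\ref{maxreg}) therefore give
\begin{equation}\label{invert}
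\|G_0\|\lesssim[\bar y]_t+\|G_1\|_* .
\end{equation}

Let $y=u-u'$ for one of the moment functions. Then
\[
G=(F-F')+(L-L')u'+\tilde b\cdot\nabla y .
\]
By (\ref{schauder}) and $s>2$, the functions $u'$, $\nabla u'$ and $\nabla^2u'$
are Lipschitz in time in the supremum norm, and they vanish at time zero.
Hence $\|(L-L')u'\|_*\lesssim t\dd$.

For $u_1$ and $u_f$, take $G_0=F-F'$. By (\ref{maxreg}),
$\|G_1\|_*\lesssim t\dd+\sqrt t\,(\dd+\|G_1\|_*)$. For small $\Delta_0$ it follows
that $\|G_1\|_*\lesssim\sqrt t\,\dd$. In particular,
$\|u_1-u_1'\|_*+\|\nabla(u_1-u_1')\|_*\lesssim\sqrt t\,\dd$.

For $u_2$, take $G_0=a-a'$. The last estimate and (\ref{sources}) give
$\|F_2-F_2'-G_0\|_*\lesssim\sqrt t\,\dd$. The same absorption then yields
$\|G_1\|_*\lesssim\sqrt t\,\dd$.

The first two claims now follow from (\ref{invert}). For the third, note that
\[
(L-L')e^{2\pi ik\cdot x}
=\big(-4\pi^2k^T(a-a')k+2\pi ik\cdot(b-b')\big)e^{2\pi ik\cdot x}.
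\]
Thus $\sum_f\|(L-L')f\|\asymp\dd$. Sum (\ref{invert}) over $f$ and absorb the
term $\sqrt t\,\dd$. \qed

\bigskip\noindent{\it Proof of Lemma \ref{regression}.}
We call an event negligible if its probability is at most $Ce^{-c\ell^2}$.

{\it Localization.} Suppose $h<1$. Then $q'\Delta\le2\ell^4\tau\le1$, so
$q'\le n/2$. By (\ref{tail}), outside a negligible event the process moves by
at most $h/\ell$ during each averaging window. Since
$q'/\sigma^2\gtrsim\ell^2$, Bernstein's inequality shows that, outside another
negligible event, all the averaged noises are smaller than $10^{-2}$. Let
${\cal E}$ be the event that neither exception occurs.

On ${\cal E}$, each coordinate $z$ of $\hat Y_i-Y_i$ satisfies
$\mathrm{dist}(2^jz,\Z)\le1/8$ for $1\le2^j\le1/h$. Induction on $j$ gives
$|z|\le h/8$. The cubes have side at most $h/8$, and the centres of distinct
congruent cubes are at least $h$ apart. Consequently, with
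$n_Q=\sum_iI_{iQ}$,
\begin{equation}\label{unfold}
I_{iQ}\Psi_Q(Y_i)=\psi_Q(Y_i)\ \mbox{ on }{\cal E},\qquad
E(n_Q1_{\cal E})\lesssim nh^d .
\end{equation}
If $h=1$, this holds with ${\cal E}$ equal to the whole sample space.

{\it The design.} Let $Q'$ be a cube of side $\asymp1/N$, and put
$H=1+\ell/(N^2\Delta)$. By (\ref{hk}) and $d\ge2$,
\begin{equation}\label{green}
1+\sum_{j=1}^{j_0}\sup_xP_x(Y_j\in Q')\lesssim H+j_0N^{-d},\qquad j_0\le n .
\end{equation}
Also $nN^{-d}\ge\ell^2H/2$ by (\ref{admissible}).

Divide the indices $i\le n/2$ into blocks of length $2\lceil1/\Delta\rceil$. Let
$\xi$ be the number of visits to $Q'$ in the second half of a block.
Conditionally on the past of the block, (\ref{hk}) and (\ref{green}) give
$E\xi\gtrsim N^{-d}/\Delta$ and $E\xi^2\le CH\,E\xi$. Hence
$Ee^{-\xi/(CH)}\le e^{-E\xi/(2CH)}$. Multiply these bounds over the blocks and
use Markov's inequality. It follows that, outside a negligible event, $Q'$ is
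visited at least $cnN^{-d}$ times.

Split each $Q$ into a fixed number of subcubes, so small that every
polynomial $\beta^T\psi_Q$ exceeds half of its supremum in absolute value on one
of them. Then, outside a negligible event,
\[
G_Q:=\sum_{i\le n/2}\psi_Q(Y_i)\psi_Q(Y_i)^T\succeq cnN^{-d}I
\quad\mbox{for all }Q .
\]

{\it The error.} We may assume $\varepsilon\le\Gamma$. Let $\beta_Q$ be the
coefficient vector of the approximating polynomial, so that
$|\beta_Q|\le C_0$. Outside the negligible events, the definition of
$\hat\beta_Q$ gives
\[
nN^{-d}|\hat\beta_Q-\beta_Q|\lesssim|\hat H_Q-G_Q\beta_Q|+|\hat G_Q-G_Q| .
\]
By (\ref{unfold}), the right-hand side is bounded by three contributions.

The first is the approximation error. It is at most $C\varepsilon$ times the
number of visits to $Q$. By (\ref{green}) its second moment is
$\lesssim\varepsilon^2(nN^{-d})^2$.

The second is $\sum_i\psi_Q(Y_i)e_i$, where
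$e_i=q^{-1}\sum_{j\le q}\chi(Y_i,Y_{i+j})-\bar\chi(Y_i)$. The $e_i$ are bounded,
and terms whose indices differ by at least $q$ are orthogonal. The second
moment is therefore $\lesssim qnN^{-d}$.

The third comes from the noise in the features (ii). Condition on the path
and on the noise in the features (i). The terms that are linear in the noise
have second moment $\lesssim\sigma^2n_Q$. For the noise in
$\langle f_\gamma\rangle_k$ this uses
$\sum_k\big(q^{-1}\sum_{i=k-q}^{k-1}I_{iQ}\big)^2\le n_Q$. The bilinear terms are
orthogonal and contribute $\lesssim\sigma^4n_Q/q$. As $q\le\alpha^{-2}$, the
total is $\lessapprox n_Q/(q\alpha^4)$.

Since $\hat\beta_Q$ is bounded, we conclude that
\[
E|\hat\beta_Q-\beta_Q|^2\lessapprox
\varepsilon^2+\frac{qN^d}n+\frac{h^dN^{2d}}{nq\alpha^4}.
\]
Averaging over $Q$ proves the lemma. \qed

\bigskip\noindent{\it Proof of Theorem \ref{upper}.}
Consider one of the moment functions used, with $m=1$ in Case II. In both
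cases $t\le\tau$ and $t\approx t(M)$. The factor that multiplies $\hat\chi$ in
$\hat u$ has square $\lessapprox t^{m-2}$.

By (\ref{smooth}), on each cube $\bar u$ is within $CM^{-s}/(1+tM^2)$ of a
polynomial of the permitted degree. The rescaled function $\bar\chi$ equals
$\bar u$ in Case II. In Case I it differs from $\bar u$ by at most
$Ce^{-c\ell^2}$, because of (\ref{chart}) and (\ref{tail}). Lemma
\ref{regression} gives
\begin{align*}
(1+tM^2)^2E\|\hat u-\bar u\|^2
&\lessapprox M^{-2s}+(1+tM^2)^2t^{m-2}
\Big(\frac{tM^d}T+\frac{\tau^2h^dM^{2d}}{tT}\Big)\\
&\lessapprox M^{-2s}+V_m(M).
\end{align*}
To check the last step, use (\ref{h}) and (\ref{V}). If $M^2\tau\le1$, then
$t\approx\tau$ and $h\lessapprox1/M$. Otherwise $1+tM^2\lessapprox tM^2$,
$h\lessapprox(\tau\wedge1)^{1/2}$ and $M^2(\tau\wedge1)\ge1$.

If $N_m>1$, then $V_m(M)\le M^{-2s}$. If $N_m=1$, then $M=1$, and the left-hand
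side is bounded because of the truncation. In either case
$E\,{\cal C}(\theta)^2\lessapprox1$ at the true value $\theta$.

Let $w=\bar u^{\hat\theta}-\bar u^\theta$. Since
${\cal C}(\hat\theta)\le{\cal C}(\theta)$, we have
$(1+tM^2)\|w\|\le2{\cal C}(\theta)M^{-s}$. The interpolation inequality
$\|\nabla^2w\|\lesssim M^2\|w\|+M^{-s}\|w\|_{C^{s+2}}$ and (\ref{smooth}) give
\[
[w]_t\lesssim(1+{\cal C}(\theta))M^{-s}.
\]

In Case II, Lemma \ref{stability} now bounds both errors by
$C(1+{\cal C}(\theta))M_1^{-s}$. This suffices, because here $V_1\approx V_2$ and
hence $N_1\approx N_2$.

In Case I we have $t_1,t_2\le\ell^{-2}$. Add the first two inequalities of
Lemma \ref{stability} and absorb the terms $\sqrt{t_m}\,\dd$. This gives
$\dd\lesssim(1+{\cal C}(\theta))M_1^{-s}$, which is the claim for $b$. Inserting
this in the second inequality gives
\[
\|\hat a-a\|\lesssim(1+{\cal C}(\theta))\big(M_2^{-s}+\sqrt{t_2}\,M_1^{-s}\big).
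\]
It remains to see that $t(M_2)N_1^{-2s}\le M_2^{-2s}$. This is clear if
$M_2\le N_1$. Otherwise $1<M_2\le N_2$, and
\[
t(M_2)N_1^{-2s}\le t(M_2)V_1(N_1)\le V_2(M_2)\le M_2^{-2s}.
\]
\qed

\bigskip
For the lower bounds we use submodels in which the invariant law is
uniform. Let $L_0$ be the Laplacian, and fix a non-zero
$\varphi\in C_c^\infty((0,1)^d)$. Put
\[
\phi_0=\begin{pmatrix}\partial_2\varphi\\-\partial_1\varphi\end{pmatrix}
\quad(m=1),\qquad
\phi_0=\begin{pmatrix}\partial_2^2\varphi&-\partial_1\partial_2\varphi\\
-\partial_1\partial_2\varphi&\partial_1^2\varphi\end{pmatrix}\quad(m=2),
\]
with zeros in the remaining coordinates. Let $\phi=L_0\phi_0$, and normalize
$\varphi$ so that $\|\phi\|=1$. For an integer $N\ge1$ and
$\vartheta\in\R^{N^d}$, define
\[
v_\vartheta(x)=\sum_Q\vartheta_QN^{d/2}\phi(N(x-x_Q)),
\]
where $Q$ runs over the cubes of side $1/N$. Then
$\|v_\vartheta\|=|\vartheta|$.

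We take $(a,b)=(I,v_\vartheta)$ for $m=1$ and $(a,b)=(I+v_\vartheta,0)$ for
$m=2$. The parameter is restricted by
\[
|\vartheta_Q|\le\epsilon:=c_0N^{-s-d/2}.
\]
Then $\|v_\vartheta\|_{C^s}\lesssim c_0$, so the submodel lies in $\Theta$ for
small $c_0$. The generator is $L_0+v_\vartheta:\nabla^m$. As $v_\vartheta$ is
divergence free, the adjoint of $v_\vartheta:\nabla^m$ is
$(-1)^mv_\vartheta:\nabla^m$. In particular, Lebesgue measure is invariant.
From now on a bar over a time variable means $\bar r=r\wedge1$.

\begin{lem}\label{gauss}
If $c_0$ is small enough, then in these submodels, for $r>0$ and
$0\le j\le4$,
\begin{gather*}
|\nabla_x^jp_r(x,y)|+|\nabla_y^jp_r(x,y)|
\lesssim\bar r^{-(d+j)/2}e^{-|x-y|^2/(4.5r)},\\
p_r(x,y)\gtrsim\bar r^{-d/2}e^{-|x-y|^2/(3r)}.
\end{gather*}
Moreover, $|p_r-1|\lesssim e^{-cr}$ for $r\ge1$.
\end{lem}

\noindent{\it Proof.}
First work on $\R^d$ with $r\le1$, and let $\gamma_r$ be the heat kernel of
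$L_0$. For small $c_0$, the parametrix construction (Chapter 1 of
\cite{Friedman}) gives
\[
p_r\lesssim r^{-d/2}e^{-|x-y|^2/(4.2r)},\qquad
|p_r-\gamma_r|\lesssim c_0r^{-d/2}.
\]
The coefficients are bounded in $C^s$ with $s>2$, and the adjoint has the
same form as the generator. Interior Schauder estimates, on parabolic
cylinders of radius a small multiple of $\sqrt r$, therefore give the
derivative bounds in both variables with $4.4$ in the exponent.

Given $R$, choose $c_0$ so small that $p_r\ge\gamma_r/2$ whenever
$|x-y|\le(R+2)\sqrt r$. For general $x\neq y$, split the time $r$ into
$j=\lceil|x-y|^2/(R^2r)\rceil$ equal steps. Restrict the intermediate
positions to balls of radius $\sqrt{r/j}$ around equally spaced points of the
segment from $x$ to $y$. This gives
$p_r(x,y)\ge r^{-d/2}c^je^{-j(R+2)^2/4}$, where $c$ depends only on $d$. For
large $R$ the lower bound follows.

Summing over lattice translates gives the bounds on $\T^d$. For $r>1$, use
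the semigroup property and Doeblin's theorem. \qed

\bigskip
Fix a point $o\in\T^d$, and write $|x|$ for the distance from $x$ to $o$.
Define
\[
U_rg(y)=\int g(x)p_r(x,y)\,dx,\quad
\|g\|_{r,2}=\|ge^{|\cdot|^2/(6r)}\|,\quad
\|g\|_{r,\infty}=\|ge^{|\cdot|^2/(5r)}\|_\infty .
\]
We have $|y|^2/(r_0+r)\le|x|^2/r_0+|x-y|^2/r$. Hence Lemma \ref{gauss} gives,
for $\lambda\in\{5,6\}$ and $j\le4$,
\begin{equation}\label{conj}
e^{\frac{|y|^2}{\lambda(r_0+r)}}
\big(|\nabla_x^jp_r|+|\nabla_y^jp_r|\big)(x,y)\,
e^{-\frac{|x|^2}{\lambda r_0}}
\lesssim\bar r^{-(d+j)/2}e^{-c|x-y|^2/r}.
\end{equation}
By Schur's test, $U_r$ is bounded from $\|\cdot\|_{r_0,2}$ to
$\|\cdot\|_{r_0+r,2}$, uniformly in $r_0$ and $r$.

Let $\dot U_rg$ be the derivative of $U_rg$ with respect to $\vartheta$. It is
a linear map from $\R^{N^d}$ to functions on $\T^d$. Put
\[
\beta(r)=\frac{\bar r^{\,1-m/2}}{1+N^2\bar r},\qquad
\zeta=1\wedge N^{d/2}t_0^{d/4},
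\]
where $t_0$ is the time scale in the next lemma.

\begin{lem}\label{derivative}
Let $N\le n$ and $t_0\le r_0<r_0+r\le2t_0\lesssim\ell$. Then the operator norm
of $\dot U_rg$, from the Euclidean norm to $\|\cdot\|_{r_0+r,2}$, is
$\lessapprox\zeta\beta(r)\|g\|_{r_0,\infty}$.
\end{lem}

\noindent{\it Proof.}
Let $\|g\|_{r_0,\infty}=1$, let $v=v_\xi$ with $|\xi|=1$, and let $f$ satisfy
$\|fe^{-|\cdot|^2/(6(r_0+r))}\|=1$. By Duhamel's formula, the integral of $f$
against $(\dot U_rg)\xi$ equals $\int_0^rJ(r')\,dr'$, where
\[
J(r')=\int(v:\nabla^mF)\,G=(-1)^m\int F\,(v:\nabla^mG),
\]
with $F=P_{r-r'}f$ and $G=U_{r'}g$. Write $r_1=r_0+r'$. By (\ref{conj}), for
$j\le4$,
\[
\|e^{-|\cdot|^2/(6r_1)}\nabla^jF\|\lesssim(\overline{r-r'})^{-j/2},\qquad
\|\nabla^jG\|_{r_1,\infty}\lesssim(\overline{r'})^{-j/2}.
\]
The remaining weight falls on $v$. Since $\|v\|=1$ and
$\|v\|_\infty\lesssim N^{d/2}$, we have
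$\|ve^{-|\cdot|^2/(30r_1)}\|\lesssim\zeta$. Also $v=L_0v^0$, where $v^0$ is built
from $\phi_0$ and satisfies the same bound with $N^{-2}\zeta$ in place of
$\zeta$.

Use the first expression for $J$ when $r'\le r/2$ and the second when
$r'>r/2$. Estimate it either directly, or after moving $L_0$ from $v^0$ to the
product of the other two factors. This gives
\[
|J(r')|\lesssim\zeta\,\bar r^{-m/2}
\min\Big\{1,\frac{N^{-2}}{r'\wedge(r-r')\wedge1}\Big\}.
\]
The integral over $r'$ is $\lessapprox\zeta\bar r^{-m/2}(r\wedge N^{-2})
\lesssim\zeta\beta(r)$. \qed

\bigskip
We need a martingale inequality for the Schatten norm $\|\cdot\|_{S_\nu}$,
$\nu\ge2$. For matrix martingale differences $d_j$,
\[
\Big(E\Big\|\sum d_j\Big\|_{S_\nu}^\nu\Big)^{2/\nu}
\le(\nu-1)\sum\big(E\|d_j\|_{S_\nu}^\nu\big)^{2/\nu};
\]
see \cite{RX} and Proposition 4.3 of \cite{HNTW}. By finite rank
approximation, it also holds for maps from $\R^{N^d}$ to a Hilbert space.
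Take $\nu=\lceil\ell\rceil$ and $N\le n$. For such maps the Schatten norm is at
most $N^{d/\nu}\lesssim1$ times the operator norm. Writing $\tn{\cdot}$ for the
$L^\nu$ norm of the operator norm, we obtain
\begin{equation}\label{mart}
\tn{\textstyle\sum_jd_j}^2\lesssim\nu\sum_j\tn{d_j}^2 .
\end{equation}

\begin{lem}\label{fisher}
Let $N\le n$ and $\alpha\ge1/n$. For every sequentially interactive
$\alpha$-private mechanism, the Fisher information matrix ${\cal I}(\vartheta)$
of $Z$ in the submodel satisfies
\[
\mathrm{tr}\,{\cal I}(\vartheta)\lessapprox N^{2d}/V_m(N).
\]
\end{lem}

\noindent{\it Proof.}
{\it Step 1: a reference law and a block length.} Fix $x_*\in\T^d$. Let $P_*$
be the law of the reports when every input equals $x_*$. The kernel
$K_i(\cdot\mid x,Z_{<i})$ has a jointly measurable density $1+\eta_i(x)$ with
respect to $K_i(\cdot\mid x_*,Z_{<i})$. The random function $\eta_i$ depends on
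$Z_{\le i}$ and satisfies
\[
|\log(1+\eta_i)|\le\alpha,\qquad|\eta_i|\le2\alpha,\qquad
E_*(\eta_i(x)\mid Z_{<i})=0 .
\]
Extend the stationary chain $Y$ to all integer times. Outside
$\{1,\ldots,n\}$ the reports are empty and $\eta_i=0$.

Put
\[
k_0=1\vee\lfloor c_1/(\nu\alpha^2)\rfloor,\qquad
k_1=\lceil C_1\ell/\Delta\rceil,\qquad k=k_0\wedge k_1,
\]
and let $t_0=k\Delta$ and $\delta^2=k\alpha^2=t_0/\tau\le1$. The small constant
$c_1$ is fixed in Step 3. We choose $C_1\ge1$ so large that $|p_r-1|\le1/n$
for $r\ge C_1\ell/2$. There are two cases.
\begin{itemize}
\item[(A)] $k=k_0$. Then $\delta\approx1$ and $t_0\approx\tau$.
\item[(B)] $k=k_1<k_0$. Then $t_0\asymp\ell$, $\tau\ge1$, and
$|p_r-1|\le\delta$ for $r\ge t_0/2$.
\end{itemize}
In both cases $\bar t_0\approx\tau\wedge1$, and either $k=1$ or
$\nu\delta^2\le c_1$.

For a fixed path, let $\Lambda$ be a product of $1+\eta_i(Y_i)$ over at most
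$3k$ consecutive indices. The conditional mean of $\log(1+\eta_i(x))$ lies in
$[-C\alpha^2,0]$. Hoeffding's lemma therefore gives
$E_*\Lambda^{\pm\nu}\le\exp(C\nu^2\delta^2)$. If $k=1$, we have instead
$e^{-3}\le\Lambda\le e^3$. Also, $\Lambda-1$ is a sum of martingale differences,
to which (\ref{mart}) applies. Hence
\begin{equation}\label{Lambda}
\|\Lambda\|_{L^\nu(P_*)}+\|1/\Lambda\|_{L^\nu(P_*)}\lesssim1,\qquad
\|\Lambda-1\|_{L^\nu(P_*)}\lessapprox\delta .
\end{equation}
By Jensen's inequality, (\ref{Lambda}) also holds for averages of $\Lambda$
over diffusion bridges.

{\it Step 2: localization of the score.} Let
\[
S_j=\sum_{(j-1)k<i\le jk}\nabla_\vartheta\log p_\Delta(Y_{i-1},Y_i),
\qquad 1\le j\le\lceil n/k\rceil .
\]
Since $Y_0$ is uniform for all $\vartheta$, the score of $Z$ is
$E(\sum_jS_j\mid Z)$. Put ${\cal F}_i=\sigma(Y_{\le i},Z_{\le i})$ and
\[
\tilde S_j=E\big(S_j\mid{\cal F}_{(j-2)k},\,Z_{\le(j+1)k},\,Y_{(j+1)k}\big).
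\]
Given $Z_{\le(j+1)k}$ and $Y_{(j+1)k}$, the later reports are independent of
${\cal F}_{(j+1)k}$. Therefore $E(\tilde S_j\mid Z)=E(S_j\mid Z)$. Moreover,
$\tilde S_j$ is ${\cal F}_{(j+1)k}$-measurable and has mean zero given
${\cal F}_{(j-2)k}$. Terms whose indices differ by at least three are thus
orthogonal, and
\begin{equation}\label{blocks}
\mathrm{tr}\,{\cal I}(\vartheta)\le3\sum_jE|\tilde S_j|^2 .
\end{equation}

Fix $j$, condition on ${\cal F}_{(j-2)k}$, and relabel $(j-2)k$ as time $0$.
Step 1 applies to the mechanism with these earlier reports held fixed. Take
$o=Y_0$ in the weighted norms. Define the unnormalized filter $\pi_i$ and its
derivative $w_i$ along the middle block by $\pi_1=p_\Delta(o,\cdot)$, $w_i=0$ for
$i\le k$, and
\begin{align*}
\pi_{i+1}&=U_\Delta((1+\eta_i)\pi_i),\\
w_{i+1}&=U_\Delta((1+\eta_i)w_i)+1_{\{k\le i<2k\}}\dot U_\Delta((1+\eta_i)\pi_i).
\end{align*}
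Both $\pi_i$ and $w_i$ depend only on $Z_{<i}$. By Bayes' formula,
$\tilde S_j=(w_{3k}/\pi_{3k})(Y_{3k})$, so its conditional second moment is
\begin{equation}\label{bayes}
{\cal J}:=E_*\int\frac{|w_{3k}(y)|^2}{\pi_{3k}(y)}\,dy .
\end{equation}

{\it Step 3: the middle block.} We regard $w_i$ as a map from $\R^{N^d}$ to
the space with norm $\|\cdot\|_{i\Delta,2}$, and take $\tn{\cdot}$ under $P_*$.
The identity $\dot U_{r+\Delta}=U_\Delta\dot U_r+\dot U_\Delta U_r$ and induction
show that, for $k<i\le2k$,
\begin{align}
w_i&=\mu_i+\sum_{k<l<i}U_{(i-l)\Delta}(\eta_lw_l),\label{w}\\
\mu_i&=\dot U_{(i-k)\Delta}\pi_k+\sum_{k\le l<i}\dot U_{(i-l)\Delta}(\eta_l\pi_l).
\label{mu}
\end{align}
For fixed $i$, both sums consist of martingale differences in $l$.

We claim that
\begin{equation}\label{sup}
\big\|\,\|\pi_l\|_{l\Delta,\infty}\big\|_{L^\nu(P_*)}\lesssim\bar t_0^{-d/2},
\qquad k\le l<2k .
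\end{equation}
For $k=1$ this is Lemma \ref{gauss}. Let $k\ge2$. The function
$(1+\eta_{l-1})\pi_{l-1}$ is $p_{(l-1)\Delta}(o,\cdot)$ times a bridge average of
$\Lambda$. By Lemma \ref{gauss}, (\ref{Lambda}) and Fubini's theorem, its
product with $e^{|\cdot|^2/(5(l-1)\Delta)}$ has norm $\lesssim\bar t_0^{-d/2}$ in
$L^\nu(P_*\otimes dx)$. By (\ref{conj}) and H\"older's inequality, $U_\Delta$
maps this weighted $L^\nu(dx)$ norm to $\|\cdot\|_{l\Delta,\infty}$ with norm
$\lesssim\Delta^{-d/(2\nu)}\lesssim1$. This proves (\ref{sup}).

In case (B), the same argument applied to $\pi_k-1$ gives the bound
$\lessapprox\delta$. Since $\dot U_r1=0$, we may then replace $\pi_k$ by
$\pi_k-1$ in the first term of (\ref{mu}). In case (A) we have $\delta\approx1$.
Put
\[
D=\zeta^2\,\bar t_0^{-d},\qquad\Sigma=\alpha^2\sum_{l=1}^k\beta(l\Delta)^2 .
\]
In both cases Lemma \ref{derivative} and (\ref{mart}) now give
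\[
\tn{\mu_i}^2\lessapprox D\big(\delta^2\beta((i-k)\Delta)^2+\Sigma\big).
\]
As $\beta(r)\asymp\beta(t_0)$ on $[t_0/2,t_0]$, we have
$\delta^2\beta(t_0)^2\lesssim\Sigma$. It follows that
\[
\tn{\mu_{2k}}^2\lessapprox D\Sigma,\qquad
\alpha^2\sum_{k<i\le2k}\tn{\mu_i}^2\lessapprox D\delta^2\Sigma .
\]

Let $\Omega=\alpha^2\sum_{k<i\le2k}\tn{w_i}^2$, which is finite. If $k=1$, then
$w_2=\mu_2$. If $k\ge2$, then (\ref{w}) and (\ref{mart}) give
$\tn{w_i}^2\le2\tn{\mu_i}^2+C\nu\Omega$. Multiply by $\alpha^2$ and sum over
$i$. The last term becomes $C\nu\delta^2\Omega\le Cc_1\Omega$, and it can be
absorbed if $c_1$ is small. In all cases,
\begin{equation}\label{middle}
\Omega\lessapprox D\delta^2\Sigma,\qquad\tn{w_{2k}}^2\lessapprox D\Sigma .
\end{equation}

{\it Step 4: the last block.} We have
\[
w_{3k}(y)=\int w_{2k}(x)\,p_{t_0}(x,y)\Lambda_1(x,y)\,dx,\qquad
\pi_{3k}(y)=p_{3t_0}(o,y)\Lambda_2(y),
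\]
where $\Lambda_1$ and $\Lambda_2$ are bridge averages satisfying
(\ref{Lambda}). By duality, the Euclidean norm $|w_{3k}(y)|$ is at most the
operator norm of $w_{2k}$ times
$\|p_{t_0}(\cdot,y)\Lambda_1(\cdot,y)e^{-|\cdot|^2/(12t_0)}\|$. Insert this in
(\ref{bayes}), and use H\"older's inequality under $P_*$ and Lemma
\ref{gauss}. We obtain
\[
{\cal J}\lesssim\tn{w_{2k}}^2\,\bar t_0^{-d/2}\iint
\exp\Big(-\frac{4|x-y|^2}{9t_0}-\frac{|x|^2}{6t_0}+\frac{|y|^2}{9t_0}\Big)dx\,dy .
\]
Since $|y|^2\le1.4|x|^2+3.5|x-y|^2$, the double integral is
$\lesssim\bar t_0^{\,d}$. In case (A), (\ref{middle}) therefore gives
\begin{equation}\label{J}
{\cal J}\lessapprox\bar t_0^{\,d/2}D\delta^2\Sigma .
\end{equation}

In case (B) the weights are of order one, and $p_{3t_0}\gtrsim1$. Write
\[
w_{3k}(y)=\int w_{2k}+\int w_{2k}(x)\big(p_{t_0}(x,y)\Lambda_1(x,y)-1\big)\,dx .
\]
Now $U_r$ preserves integrals and $\int\dot U_rg=0$. Thus
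$\int w_{2k}=\sum_{k<l<2k}\int\eta_lw_l$, and (\ref{mart}) gives
$\tn{\int w_{2k}}^2\lesssim\nu\Omega$. By (\ref{Lambda}), the factor
$p_{t_0}\Lambda_1-1$ has $L^\nu(P_*)$ norm $\lessapprox\delta$. The same use of
duality and H\"older's inequality gives
${\cal J}\lessapprox\Omega+\delta^2\tn{w_{2k}}^2$. By (\ref{middle}), the bound
(\ref{J}) holds in this case too.

{\it Step 5: summation.} Since $t_0\lesssim\ell\le T$, there are $\lesssim n/k$
blocks. By (\ref{blocks}) and (\ref{J}),
\[
\mathrm{tr}\,{\cal I}(\vartheta)\lessapprox
n\alpha^4\,\zeta^2\,\bar t_0^{-d/2}\sum_{l=1}^k\beta(l\Delta)^2 .
\]
If $N^2\tau\le1$, use $\zeta^2\le N^dt_0^{d/2}$, $k\le\alpha^{-2}$ and
$\beta(l\Delta)^2\le\tau^{2-m}$. The bound is then $\lessapprox TN^d\tau^{1-m}$.

If $N^2\tau\ge1$, use $\zeta\le1$. For $m=1$ we have
$\beta(r)^2\le N^{-4}/\bar r$, and for $m=2$ we have
$\beta(r)^2=(1+N^2\bar r)^{-2}$. Since $k\Delta\lesssim\ell$, summation gives
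\[
\sum_{l=1}^k\beta(l\Delta)^2\lessapprox
N^{-4}\Delta^{-1}(\Delta\vee N^{-2})^{1-m}.
\]
As $n\alpha^4/\Delta=T/\tau^2$, the bound is
$\lessapprox\kappa^{-1}N^{-4}(\Delta\vee N^{-2})^{1-m}$. By (\ref{V}), both bounds
are of order $N^{2d}/V_m(N)$. \qed

\bigskip\noindent{\it Proof of Theorem \ref{main}.}
The upper bounds are Theorem \ref{upper}. For the lower bounds we may assume
$\alpha\ge1/n$. Indeed, the minimax risks are non-increasing in $\alpha$, and
$r_m\ge1$ when $\alpha\le1/n$.

Take $N=\lceil N_m\rceil\le n$, so that $V_m(N)\ge N^{-2s}$. By orthogonal
projection, an estimator of the coefficient yields an estimator
$\hat\vartheta$ in the submodel with no larger error. The density of $Z$ with
respect to $P_*$ is positive and continuously differentiable in $\vartheta$.
We apply the van Trees inequality (\cite{GL}) with the product prior on
$[-\epsilon,\epsilon]^{N^d}$ whose marginal density is
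$\epsilon^{-1}\cos^2(\pi x/(2\epsilon))$. Together with Lemma \ref{fisher}, it
gives
\[
\sup_\vartheta E|\hat\vartheta-\vartheta|^2\ \ge\
\frac{N^{2d}}{\sup_\vartheta\mathrm{tr}\,{\cal I}(\vartheta)+\pi^2N^d/\epsilon^2}
\ \gtrapprox\ N^{-2s}.
\]
Thus ${\cal R}_m\gtrapprox N_m^{-s}$.

By (\ref{balance}), it remains to show that ${\cal R}_2\gtrsim T^{-s/(d-2)}$
when $d\ge3$. Use the submodel with $m=2$,
$\vartheta\in\{-\epsilon,\epsilon\}^{N^d}$ and $N=\lceil(C_2T)^{1/(d-2)}\rceil$.
Consider two parameters that differ only at $Q$. Both processes start from
the uniform law, and they can be coupled to agree until they hit the closure
of $Q$.

By (\ref{tail}), after such a hit the expected time spent in the concentric
cube of side $3/N$, during the next unit of time, is $\gtrsim N^{-2}$. By
stationarity, the expected time spent in that cube during $[0,T+1]$ is
$\lesssim TN^{-d}$. The probability of a hit in $[0,T]$ is therefore
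$\lesssim TN^{2-d}$, which is at most $1/2$ for large $C_2$. So the two laws
of $Z$ are within $1/2$ in total variation. Assouad's lemma (Theorem 2.12 of
\cite{Tsybakov}) gives
${\cal R}_2^2\gtrsim N^d\epsilon^2\asymp T^{-2s/(d-2)}$. \qed

\end{document}
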